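\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}{Proposition}[section]
\newtheorem{LEMME}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{REM}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ent}{\mathcal{H}}
\newcommand{\A}[1]{{\bf (#1)}}

\title{A short proof of transport-entropy inequalities\\
for stochastic approximation schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the transport-entropy inequality of Fathi and Frikha for
Euler like schemes with an unbounded diffusion coefficient. After a change of
measure, the size of the noise is controlled by the very Wasserstein distance that
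is being estimated. This closes a scalar recursion, whose solution covers all
regimes from exponential to Gaussian. No exponential moment of the Lyapunov function
is needed. The same recursion treats stochastic approximation algorithms, with or
without averaging, and removes the logarithmic factors from their concentration
rates.
\end{abstract}

\section{Introduction}

This note is about the law, at a given step, of a recursive scheme
\begin{equation}\label{SCHEME}
X_{n+1}=F_n(X_n,U_{n+1}),\qquad X_0=x\in\R^d .
\end{equation}
The maps $F_n$ are measurable and the innovations $U_n$ are independent copies of an
$\R^q$-valued variable $U$ with law $\mu$. Throughout, $\mu$ has Gaussian
concentration with constant $\beta>0$:
\begin{equation}\label{GC}
\log\E\, e^{\rho(f(U)-\E f(U))}\le \frac{\beta\rho^2}{4}
\qquad\text{for all $1$-Lipschitz $f$ and all $\rho\ge0$.}\tag{$GC(\beta)$}
\end{equation}
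Frikha and Menozzi \cite{FM} showed, for the two schemes described below, that $X_n$
inherits Gaussian concentration when $F_n$ is Lipschitz in the innovation uniformly
in the state. Fathi and Frikha \cite{FF} allowed this Lipschitz constant to grow, and
obtained transport-entropy inequalities whose shape depends on the rate of growth.
Our purpose is to derive those inequalities by a simpler route.

\subsection{Euler like schemes}

Fix $T>0$ and $N\ge1$, and put $\Delta=T/N$, $t_n=n\Delta$. The Euler like scheme
with drift $b$ and diffusion coefficient $\sigma$ is \eqref{SCHEME} with
\begin{equation}\label{EULER}
F_n(y,u)=y+\Delta\, b(t_n,y)+\sqrt\Delta\,\sigma(t_n,y)u,
\qquad \E U=0,\quad \E[UU^*]=I_q .
\end{equation}
The hypotheses are those of \cite{FF}.
\begin{description}
\item[\A{HS}] Uniformly in time, $b$ and $\sigma$ are Lipschitz in space, with
constants $[b]_1$ and $[\sigma]_1$ (the latter for the Hilbert--Schmidt norm).
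\item[\A{HD$_\alpha$}] There are a $\mathcal C^2$ function $V:\R^d\to(0,\infty)$
with $\eta:=\frac12\sup\|\nabla^2V\|<\infty$ and positive constants
$C_V,C_b,C_\sigma$ such that, on $[0,T]\times\R^d$,
\[
|\nabla V|^2\le C_VV,\qquad |b|^2\le C_bV,\qquad
\operatorname{Tr}(\sigma\sigma^*)\le C_\sigma V^{1-\alpha}.
\]
\end{description}

The proof in \cite{FF} first bounds the exponential moments of $V^\alpha(X_n)$. It
converts these into bounds for $V^{1-\alpha}(X_n)$, by separate arguments for
$\alpha>\frac12$ and $\alpha=\frac12$. It then propagates the Laplace transform of
a Lipschitz function through $N$ applications of H\"older's inequality. We need none
of these steps.

Instead, we tilt the probability so that $X_N$ has a prescribed law $\nu$, and call
$w_n$ the Wasserstein distance between the tilted and the original law of $X_n$.
Since $\sqrt V$ is Lipschitz, its tilted mean is at most $m+cw_n$ for some constants
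$m$ and $c$. When $\alpha\ge\frac12$, the local variance $V^{1-\alpha}$ is a concave
function of $\sqrt V$, so its tilted mean is at most $(m+cw_n)^{2-2\alpha}$. This
gives
\[
w_{n+1}\le\kappa_nw_n+s_n\sqrt{\beta h_n}\,(m+cw_n)^{1-\alpha},
\]
where the $h_n$ add up to the relative entropy of $\nu$. The theorem follows by
solving this recursion.

For bounded noise coefficients ($\alpha=1$), this is the classical method of Marton
\cite{Mar} and of Djellout, Guillin and Wu \cite{DGW}. The closest version is that
of Eldan, Lee and Lehec \cite[Section 2.2]{ELL}, who use the same change of measure.
The idea of dominating an unbounded local variance by a Lipschitz function is due to
Ollivier \cite{Oll}; see also Joulin and Ollivier \cite[Theorem 5]{JO}. They use it
on Laplace transforms, for contracting chains with bounded steps. What we add is to
feed $w_n$ back into the entropy recursion. The Lipschitz estimate for one step and
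the Taylor expansion of $V$ are standard and also appear in \cite{FF}; we include
their short proofs.

\subsection{Stochastic approximation algorithms}

The Robbins--Monro algorithm for finding a zero of $h(\theta):=\E H(\theta,U)$ is
\begin{equation}\label{RM}
\theta_{n+1}=\theta_n-\gamma_{n+1}H(\theta_n,U_{n+1}),\qquad\theta_0\in\R^d,
\end{equation}
where $\gamma_n\ge0$ and $\Gamma:=\sum_{n\ge1}\gamma_n^2<\infty$. Its
Ruppert--Polyak average is $\bar\theta_N=\frac1N\sum_{j<N}\theta_j$. We again keep
the hypotheses of \cite{FF}.
\begin{description}
\item[\A{HL}] $|H(\theta,u)-H(\theta',u)|\le C_H(1+|u|)\,|\theta-\theta'|$.
\item[\A{HLS$_\alpha$}] There are a $\mathcal C^2$ function $L:\R^d\to(0,\infty)$
with $\eta:=\frac12\sup\|\nabla^2L\|<\infty$ and positive constants
$C_L,C_h,C_\alpha$ such that $|\nabla L|^2\le C_LL$,
$\langle\nabla L,h\rangle\ge0$, $|h|^2\le C_hL$ and
\[
|H(\theta,u)-H(\theta,u')|\le C_\alpha L^{\frac{1-\alpha}2}(\theta)\,|u-u'| .
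\]
\item[\A{HUA}] $h$ is $\mathcal C^1$ and, for some $\underline\lambda>0$,
$\langle Dh(\theta)\xi,\xi\rangle\ge\underline\lambda|\xi|^2$ for all $\theta,\xi$.
\end{description}
We treat $\theta_N$ and $\bar\theta_N$ together, using the usual martingale
decomposition of a Lipschitz functional, as in \cite{FM,FAD}. The log-normal bound
and the bias estimates of \cite{FF} are separate moment computations, and we do not
revisit them.

\subsection{Transport-entropy inequalities}

For probability measures $\nu,\pi$ on $\R^d$, let
$\Ent(\nu,\pi)=\int\log\frac{d\nu}{d\pi}\,d\nu$, with value $+\infty$ unless
$\nu\ll\pi$. We use the Wasserstein distance in its Kantorovich--Rubinstein form
\[
W_1(\nu,\pi)=\sup\Big\{\int f\,d\nu-\int f\,d\pi:\
f\text{ bounded and $1$-Lipschitz}\Big\}.
\]
Given $\Phi:\R_+\to[0,\infty]$, put
$\Phi^*(w)=\sup_{\rho\ge0}\{\rho w-\Phi(\rho)\}$. The measure $\pi$ \emph{satisfies
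$T_{\Phi^*}$} if $\Phi^*(W_1(\nu,\pi))\le\Ent(\nu,\pi)$ for every $\nu$. See
\cite{GL} for the deviation estimates that follow from such an inequality.

From now on $\alpha\in[\frac12,1]$, and we write
\[
p=\frac{1-\alpha}{\alpha}\in[0,1],\qquad
r=\frac{\alpha}{2\alpha-1}\quad(\text{for }\alpha>\tfrac12).
\]
The functions $\Phi$ of interest come from the following calculation.

\begin{LEMME}\label{LEG}
Let $A,B\ge0$. Suppose that $W_1\le A\sqrt\Ent+B\,\Ent^{1/(2\alpha)}$ for all $\nu$
such that $\Ent<\infty$, where $W_1=W_1(\nu,\pi)$ and $\Ent=\Ent(\nu,\pi)$. Then
$\pi$ satisfies $T_{\Phi^*}$ with
\[
\Phi(\rho)=\Phi_{A,B}(\rho):=
\begin{cases}
(A\rho)^2\vee(B\rho/\alpha)^{2r}&\text{if }\alpha>\frac12,\\[3pt]
\dfrac{(A\rho)^2}{4(1-B\rho)}&\text{if }\alpha=\frac12
\quad(+\infty\text{ when }B\rho\ge1).
\end{cases}
\]
\end{LEMME}

\begin{proof}
With $t=\sqrt\Ent$ we have $\rho W_1-\Ent\le\rho At+\rho Bt^{1/\alpha}-t^2$. If
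$\alpha=\frac12$, maximize this quadratic in $t$. If $\alpha>\frac12$, it is at most
the larger of $2\rho At-t^2$ and $2\rho Bt^{1/\alpha}-t^2$. Their maxima over
$t\ge0$ are $(A\rho)^2$ and $(2\alpha-1)(B\rho/\alpha)^{2r}$.
\end{proof}

\section{Main Results}

\subsection{Euler like schemes}

\begin{THM}[Transport-entropy inequality for Euler like schemes]\label{THM_EULER}
Assume \eqref{GC}, \A{HS} and \A{HD$_\alpha$} with $\alpha\in[\frac12,1]$, and let
$\pi$ be the law at time $T$ of the scheme \eqref{EULER}. Put
$C=2[b]_1+[\sigma]_1^2+\Delta[b]_1^2$, $K=\sqrt{C_VC_b}+\eta C_b\Delta$, and
\[
c=\frac{\sqrt{C_V}}2,\qquad
\tau=\beta C_\sigma\frac{e^{CT}-1}{C},\qquad
m=e^{KT/2}\big(V^\alpha(x)+\alpha\eta C_\sigma T\big)^{\frac1{2\alpha}},
\]
with $\tau=\beta C_\sigma T$ if $C=0$. Then, for every probability measure $\nu$,
\begin{equation}\label{MAIN}
\big(m+c\,W_1(\nu,\pi)\big)^\alpha\le m^\alpha+\alpha c\sqrt{\tau\,\Ent(\nu,\pi)} .
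\end{equation}
In particular $\pi$ satisfies $T_{\Phi_\alpha^*}$, where:
\begin{itemize}
\item if $\alpha\in(\frac12,1]$, then for all $\rho\ge0$,
\[
\Phi_\alpha(\rho)=\big(\tau m^{2-2\alpha}\rho^2\big)\vee
\big(\tau(\alpha c\tau)^{2r-2}\rho^{2r}\big),
\qquad 2r=\frac{2\alpha}{2\alpha-1};
\]
\item if $\alpha=\frac12$, then for $0\le\rho<4/(c\tau)$,
\[
\Phi_{1/2}(\rho)=\frac{m\tau\rho^2/4}{1-c\tau\rho/4},
\]
and $\Phi_{1/2}(\rho)=+\infty$ otherwise.
\end{itemize}
\end{THM}

\begin{REM}
This is \cite[Theorem 2.1]{FF}, under the same hypotheses and with simpler
constants. They stay bounded as $\Delta\to0$, and the dimensions enter only through
the hypotheses. Nothing is lost in the constants: Appendix~\ref{APP} checks that
those of \cite{FF} follow from ours, after correction of a misprinted exponent there.
The appendix plays no part in the proofs of our theorems.
\end{REM}

\subsection{Stochastic approximation algorithms}

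Put $C_{H,\mu}=2C_H^2(1+\E|U|^2)$ and
$\kappa_n=(1-2\underline\lambda\gamma_{n+1}+C_{H,\mu}\gamma_{n+1}^2)^{1/2}$. Empty
products are equal to $1$.

\begin{THM}[Transport-entropy inequality for stochastic approximation, with or
without averaging]\label{THM_SA}
Assume \eqref{GC}, \A{HL}, \A{HUA} and \A{HLS$_\alpha$} with
$\alpha\in[\frac12,1]$. Put
\[
c=\frac{\sqrt{C_L}}2,\qquad
\tau=\beta C_\alpha^2\,\Gamma e^{C_{H,\mu}\Gamma},\qquad
m=e^{\eta C_h\Gamma/2}
\big(L^\alpha(\theta_0)+\alpha\eta C_\alpha^2\,\Gamma\,\E|U|^2\big)^{\frac1{2\alpha}},
\]
and $A=C_\alpha\sqrt\beta\,m^{1-\alpha}$,
$B=C_\alpha\sqrt\beta\,(\alpha c\sqrt\tau)^p$. For $N\ge1$ and weights
$a_0,\dots,a_N\ge0$, let
\[
Y=\sum_{j=0}^Na_j\theta_j,\qquad
\ell_k=\gamma_k\sum_{j=k}^Na_j\,\kappa_k\cdots\kappa_{j-1},\qquad
S=\sum_{k=1}^N\ell_k^2 .
\]
Then the law of $Y$ satisfies $T_{\Phi^*}$ with
$\Phi(\rho)=\Phi_{A,B}(\sqrt S\,\rho)$.
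\end{THM}

\begin{REM}
The choices $Y=\theta_N$ and $Y=\bar\theta_N$ give Theorems 2.3 and 2.4 of
\cite{FF}, up to constants independent of $N$. Indeed, with
$q_k=k\log^2(k+3)$, the three concentration rates used there are, up to such
constants,\footnote{For $\theta_N$, the rates of \cite{FF} contain
$\kappa_{k-1}\ell_k$ in place of $\ell_k$. Their definition requires $\kappa_k>0$,
and $\kappa_k\to1$, so this only changes constants. In the rate
$C_N^{\gamma,\alpha}$ of \cite{FF} we give the quotient $\Pi_{1,N}/\Pi_{1,k}$ the
exponent $r$ produced by the proof there; it is printed as $2r$.}
\[
S,\qquad\sum_k\ell_k^{2r}q_k^{r-1},\qquad\max_k\sqrt{q_k}\,\ell_k .
\]
Ours are $S$, $S^r$ and $\sqrt S$. Since $Z:=\sum_k1/q_k$ is finite, H\"older's
inequality gives
\[
S^r\le Z^{r-1}\sum_k\ell_k^{2r}q_k^{r-1},\qquad S\le Z\max_kq_k\ell_k^2 .
\]
When $S=O(1/N)$, Theorem \ref{THM_SA} gives concentration at scale $N^{-1/2}$ with
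no logarithmic factor.
\end{REM}

\section{Euler Scheme: Proof of the Main Result}

\subsection{A recursion for the Wasserstein distance}\label{SEC_REC}

We work with the general scheme \eqref{SCHEME} up to step $N$. Suppose that there
are a $c$-Lipschitz function $v:\R^d\to(0,\infty)$, with $c>0$, and constants
$\kappa_n,s_n\ge0$ and $m>0$ such that
\begin{align}
\E|F_n(y,U)-F_n(y',U)|&\le\kappa_n|y-y'|,\tag{A1}\label{A1}\\
|F_n(y,u)-F_n(y,u')|&\le s_n\,v(y)^{1-\alpha}|u-u'|,\tag{A2}\label{A2}\\
\E\,v(X_n)&\le m\qquad(0\le n\le N).\tag{A3}\label{A3}
\end{align}

Let $\F_n=\sigma(U_1,\dots,U_n)$. Let $\Q$ be a probability measure with an
$\F_N$-measurable density $D$ with respect to $\P$, and assume that
$\Ent:=\E[D\log D]$ is finite. Put
\[
D_n=\E[D\,|\,\F_n],\qquad h_n=\E_\Q\log\frac{D_{n+1}}{D_n}.
\]
By Jensen's inequality, $\E_\Q\log D_n=\E[D_n\log D_n]$ increases from $0$ to $\Ent$
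as $n$ goes from $0$ to $N$. Hence
\[
h_n\ge0,\qquad\sum_{n<N}h_n=\Ent .
\]
Finally, let $w_n$ be the $W_1$ distance between the laws of $X_n$ under $\Q$ and
under $\P$.

\begin{LEMME}[One step]\label{STEP}
Let $n<N$ and suppose that $w_n<\infty$. Let $\xi$ be a bounded measurable function
of $(U_1,\dots,U_{n+1})$ which is $\ell\,v(X_n)^{1-\alpha}$-Lipschitz in its last
variable, for some constant $\ell\ge0$. Then
\[
\E_\Q\big[\xi-\E[\xi\,|\,\F_n]\big]\le\ell\sqrt{\beta h_n}\,(m+cw_n)^{1-\alpha}.
\]
\end{LEMME}

\begin{proof}
Test the definition of $w_n$ on $(v\wedge k)/c$ and let $k\to\infty$. By \eqref{A3},
this gives $\E_\Q v(X_n)\le m+cw_n$. Since $0\le2-2\alpha\le1$, Jensen's inequality
yields
\begin{equation}\label{SELF}
\E_\Q\,v(X_n)^{2-2\alpha}\le(m+cw_n)^{2-2\alpha}.
\end{equation}
For $\rho>0$, let
\[
Z=\rho\big(\xi-\E[\xi\,|\,\F_n]\big)-\frac{\beta\rho^2\ell^2}4\,v(X_n)^{2-2\alpha}.
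\]
Applying \eqref{GC} to $U_{n+1}$ gives $\E[e^Z\,|\,\F_n]\le1$. So, by Jensen's
inequality under $\Q$,
\[
\E_\Q Z-h_n\le\log\E_\Q\Big[e^Z\frac{D_n}{D_{n+1}}\Big]\le\log\E[e^ZD_n]\le0 .
\]
Together with \eqref{SELF}, this gives
\[
\E_\Q\big[\xi-\E[\xi\,|\,\F_n]\big]\le
\frac{h_n}\rho+\frac{\beta\rho\ell^2}4(m+cw_n)^{2-2\alpha}.
\]
Take the infimum over $\rho$.
\end{proof}

The next lemma is a discrete Gronwall inequality of Bihari type.

\begin{LEMME}\label{GRON}
Let $y_n>0$ and $e_n,g_n\ge0$ satisfy $y_{n+1}\le(1+e_n)y_n+g_ny_n^{1-\alpha}$ for
$n<N$. Then, for all $n\le N$,
\[
y_n^\alpha\le e^{\alpha\sum_{k<N}e_k}\Big(y_0^\alpha+\alpha\sum_{k<N}g_k\Big).
\]
\end{LEMME}

\begin{proof}
The concave function $y\mapsto y^\alpha$ lies below its tangent at $(1+e_n)y_n$.
Hence $y_{n+1}^\alpha\le(1+e_n)^\alpha y_n^\alpha+\alpha g_n$. Now iterate.
\end{proof}

\begin{PROP}[Control of the Wasserstein distance]\label{KEY}
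Let $\bar\kappa_n=\prod_{j=n}^{N-1}(\kappa_j\vee1)$ and let
$\tau\ge\beta\sum_{n<N}s_n^2\bar\kappa_{n+1}^2$. Then, for all $n\le N$,
\[
(m+cw_n)^\alpha\le m^\alpha+\alpha c\sqrt{\tau\Ent}.
\]
\end{PROP}

\begin{proof}
Let $f$ be bounded and $1$-Lipschitz, and put $P_nf(y)=\E f(F_n(y,U))$. Then
\[
\E_\Q f(X_{n+1})-\E f(X_{n+1})
=\big(\E_\Q P_nf(X_n)-\E P_nf(X_n)\big)+\E_\Q\big[f(X_{n+1})-P_nf(X_n)\big].
\]
By \eqref{A1}, $P_nf$ is $\kappa_n$-Lipschitz, so the first term is at most
$\kappa_nw_n$. By \eqref{A2}, Lemma \ref{STEP} applies to the second term with
$\xi=f(X_{n+1})$ and $\ell=s_n$. Starting from $w_0=0$, we find by induction that
every $w_n$ is finite and that
\begin{equation}\label{REC}
w_{n+1}\le\kappa_nw_n+s_n\sqrt{\beta h_n}\,(m+cw_n)^{1-\alpha}.
\end{equation}
Let $y_n=m+c\bar\kappa_nw_n$, so that $y_0=m$ and $y_n\ge m+cw_n$. By \eqref{REC},
\[
y_{n+1}\le y_n+g_ny_n^{1-\alpha},\qquad
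g_n=c\,s_n\bar\kappa_{n+1}\sqrt{\beta h_n}.
\]
The Cauchy--Schwarz inequality gives $\sum_ng_n\le c\sqrt{\tau\Ent}$, and Lemma
\ref{GRON} concludes.
\end{proof}

\subsection{Proof of Theorem \ref{THM_EULER}}

Take $v=\sqrt V$. It is $c$-Lipschitz because
$|\nabla v|=|\nabla V|/(2\sqrt V)\le c$. By \A{HD$_\alpha$}, \eqref{A2} holds with
$s_n^2=C_\sigma\Delta$. Since $U$ is centered with identity covariance,
\[
\E|F_n(y,U)-F_n(y',U)|^2\le\big((1+\Delta[b]_1)^2+\Delta[\sigma]_1^2\big)|y-y'|^2
=(1+C\Delta)|y-y'|^2 .
\]
So \eqref{A1} holds with $\kappa_n^2=1+C\Delta$, and
\[
\beta\sum_{n<N}s_n^2\bar\kappa_{n+1}^2
=\beta C_\sigma\Delta\sum_{j<N}(1+C\Delta)^j\le\tau .
\]
For \eqref{A3}, Taylor's formula and \A{HD$_\alpha$} give, with all functions on the
right evaluated at $(t_n,y)$,
\[
\E V(F_n(y,U))\le V+\Delta\langle\nabla V,b\rangle
+\eta\big(\Delta^2|b|^2+\Delta\operatorname{Tr}(\sigma\sigma^*)\big)
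\le(1+K\Delta)V+\eta C_\sigma\Delta\,V^{1-\alpha}.
\]
By Jensen's inequality, $y_n=\E V(X_n)$ satisfies the hypothesis of Lemma \ref{GRON}
with $e_n=K\Delta$ and $g_n=\eta C_\sigma\Delta$. Hence $\E V(X_n)\le m^2$, which
implies \eqref{A3}.

Now let $\Ent(\nu,\pi)<\infty$ and choose $D=\frac{d\nu}{d\pi}(X_N)$. Under $\Q$ the
law of $X_N$ is $\nu$, so $w_N=W_1(\nu,\pi)$ and $\Ent=\Ent(\nu,\pi)$. Proposition
\ref{KEY} with $n=N$ is then exactly \eqref{MAIN}.

To obtain $\Phi_\alpha$, raise \eqref{MAIN} to the power $1/\alpha=1+p$. Integrating
$(a+t)^p\le a^p+t^p$ in $t$ gives
$(a+t)^{1+p}\le a^{1+p}+(1+p)a^pt+t^{1+p}$ for $a,t\ge0$. Therefore
\[
W_1(\nu,\pi)\le m^{1-\alpha}\sqrt\tau\,\sqrt\Ent
+\alpha\sqrt\tau\,(\alpha c\sqrt\tau)^p\,\Ent^{1/(2\alpha)}.
\]
Since $rp=r-1$, Lemma \ref{LEG} gives the stated $\Phi_\alpha$.\qed

\section{Stochastic Approximation Algorithm: Proof of the Main Result}

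We prove Theorem \ref{THM_SA} by applying Section \ref{SEC_REC} to
$F_n(\theta,u)=\theta-\gamma_{n+1}H(\theta,u)$ and the $c$-Lipschitz function
$v=\sqrt L$.

By \A{HLS$_\alpha$}, \eqref{A2} holds with $s_n=C_\alpha\gamma_{n+1}$. By \A{HUA},
$\langle\theta-\theta',h(\theta)-h(\theta')\rangle\ge
\underline\lambda|\theta-\theta'|^2$. Expanding the square and using \A{HL}, we get
$\E|F_n(\theta,U)-F_n(\theta',U)|^2\le\kappa_n^2|\theta-\theta'|^2$, which implies
\eqref{A1}. Since $\bar\kappa_n^2\le e^{C_{H,\mu}\Gamma}$, the stated $\tau$ is
admissible in Proposition \ref{KEY}. If $U'$ is an independent copy of $U$, then
\[
\E|H(\theta,U)-h(\theta)|^2=\tfrac12\E|H(\theta,U)-H(\theta,U')|^2
\le C_\alpha^2\,\E|U|^2\,L^{1-\alpha}(\theta).
\]
Taylor's formula and $\langle\nabla L,h\rangle\ge0$ therefore give
\[
\E L(F_n(\theta,U))\le(1+\eta C_h\gamma_{n+1}^2)L(\theta)
+\eta C_\alpha^2\gamma_{n+1}^2\,\E|U|^2\,L^{1-\alpha}(\theta).
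\]
As before, Lemma \ref{GRON} yields $\E L(\theta_n)\le m^2$, and \eqref{A3} follows.

Let $\pi$ be the law of $Y$, let $\Ent(\nu,\pi)<\infty$, and choose
$D=\frac{d\nu}{d\pi}(Y)$. For a bounded $1$-Lipschitz function $f$, put
$M_k=\E[f(Y)\,|\,\F_k]$. Changing $U_k$ from $u$ to $u'$ moves $\theta_k$ by at most
$C_\alpha\gamma_kv(\theta_{k-1})^{1-\alpha}|u-u'|$. Run both trajectories with the
same later innovations. By \eqref{A1}, their mean distance at step $j\ge k$ is at
most $\kappa_k\cdots\kappa_{j-1}$ times this amount. So $M_k$ is
$C_\alpha\ell_k\,v(\theta_{k-1})^{1-\alpha}$-Lipschitz in $U_k$. Lemma \ref{STEP},
Proposition \ref{KEY} and the Cauchy--Schwarz inequality now give
\begin{align*}
\int f\,d\nu-\int f\,d\pi=\sum_{k=1}^N\E_\Q[M_k-M_{k-1}]
&\le C_\alpha\sum_{k=1}^N\ell_k\sqrt{\beta h_{k-1}}\,(m+cw_{k-1})^{1-\alpha}\\
&\le C_\alpha\sqrt{\beta S\Ent}\,\big(m^\alpha+\alpha c\sqrt{\tau\Ent}\big)^p\\
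&\le\sqrt S\,\big(A\sqrt\Ent+B\,\Ent^{1/(2\alpha)}\big),
\end{align*}
where the last line uses $p\le1$. Take the supremum over $f$ and apply Lemma
\ref{LEG}.\qed

\appendix
\section{Comparison of the constants}\label{APP}

We check that Theorem \ref{THM_EULER} implies \cite[Theorem 2.1]{FF} with the
constants of that paper. Only their definitions are used. They involve
\[
\varphi=\beta C_\sigma\frac{1+C\Delta}{4C}\,e^{3CT},\qquad
C'=\alpha K+\alpha^2\beta C_\sigma(1+2\eta\Delta)^2(C_V+C_b),\qquad
G=\eta C_\sigma Te^{C'T},
\]
where $C>0$ (otherwise $\varphi=\infty$). Note that
$m^{2\alpha}\le e^{C'T}V^\alpha(x)+\alpha G$.

We apply Theorem \ref{THM_EULER} with two harmless choices. First, its proof uses
$c$ only as a Lipschitz constant of $\sqrt V$. Minimizing the right side of
$0\le V(y)+\langle\nabla V(y),z\rangle+\eta|z|^2$ over $z$ gives
$|\nabla V|^2\le4\eta V$. So we may take $c^2=\min(C_V/4,\eta)$, passing to the
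limit $c\downarrow0$ if $\eta=0$. Second, we define $\tau$ with the least constant
$\beta_0\le\beta$ for which $GC(\beta_0)$ holds.

Bolley and Villani \cite[Section 2]{BV} proved that
$W_1(\nu,\mu)^2\le\frac2\epsilon(1+\log\E e^{\epsilon|U|^2})\,\Ent(\nu,\mu)$ for all
$\nu$ and all $\epsilon>0$. By \cite{BG}, the inequality $W_1^2\le\beta\Ent$ is
equivalent to \eqref{GC}. Hence
\begin{equation}\label{BVI}
\beta_0\le\frac2\epsilon\big(1+\log\E e^{\epsilon|U|^2}\big).
\end{equation}
With $y=CT$, the inequalities $4(e^y-1)\le e^{2y}$ and
$(e^y-1)^2\le y^2e^{2y}\le ye^{3y}/e$ give
\begin{equation}\label{TAU}
\tau\le\varphi,\qquad\tau^2\le4\beta_0C_\sigma T\varphi/e .
\end{equation}

\paragraph{The case $\alpha=\frac12$.}
The function of \cite{FF} is $R\varphi\rho^2/(1-\rho\sqrt\varphi/\lambda)$, where
$R=2e^{C'T}\sqrt{V(x)}+G\,\E|U|^2$ and $\lambda>0$ satisfies
$\E e^{\lambda^2G|U|^2}\le2$. We have $m\tau/4\le R\varphi$. By \eqref{BVI},
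$\beta_0G\le4/\lambda^2$, so \eqref{TAU} gives
$(c\tau/4)^2\le\beta_0G\varphi/(4e)\le\varphi/\lambda^2$. Thus our $\Phi_{1/2}$ is
the smaller function.

\paragraph{The case $\alpha>\frac12$.}
The function of \cite{FF} is $K_{3.1}(\varphi\vee\varphi^r)(\rho^2\vee\rho^{2r})$,
as in Proposition 3.3 there.\footnote{The statement of \cite[Theorem 2.1]{FF} has
$\varphi^2\vee\varphi^r$, which cannot be right for $\alpha<1$. Take $d=q=1$,
$b(t,y)=y$, $\sigma=\epsilon$, $V(y)=1+y^2$ and $C_\sigma=\epsilon^2$. As
$\epsilon\to0$, $K_{3.1}$ stays bounded and $\varphi$ is of order $\epsilon^2$. The
printed bound would make the variance of $X_N$ equal to $o(\epsilon^2)$, whereas it
is at least $\epsilon^2T$.} By its definition, $K_{3.1}\ge e^\Psi$, where
\[
\Psi=(1-p)\delta^{1-r}+p\delta e^{C'T}V^\alpha(x)+\frac J2,\qquad
J=\log\E e^{p\varepsilon|U|^2/2},
\]
and the constants $\delta,\varepsilon>0$ satisfy $\delta\le\frac12$ and
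$\varepsilon\ge4\alpha\delta G$. As $\tau\le\varphi$, it suffices to show that
\begin{equation}\label{GOAL}
m^{2-2\alpha}\le e^\Psi\qquad\text{and}\qquad
\big(\alpha^2c^2\tau^2/\varphi\big)^{r-1}\le e^\Psi .
\end{equation}
Both are trivial for $\alpha=1$, so let $\alpha<1$. Since $r(1-p)=1$, the weighted
arithmetic-geometric mean inequality reads
\begin{equation}\label{AMGM}
(1-p)\delta^{1-r}+p\delta z\ge z^p\qquad(z\ge0).
\end{equation}
By Jensen's inequality, $J/2\ge p\varepsilon/4\ge p\delta\alpha G$. So \eqref{AMGM}
with $z=m^{2\alpha}$ gives $\Psi\ge m^{2-2\alpha}$, and the first bound in
\eqref{GOAL} follows.

For the second, put $u=4\alpha^2c^2\beta_0C_\sigma T$. Then
$\alpha^2c^2\tau^2/\varphi\le u/e$ by \eqref{TAU}. Also $u\le C'T$, so
$ue^u\le4\alpha\beta_0G$. Applying \eqref{BVI} with $\epsilon=p\varepsilon/2$, and
then $e^u\ge u^3/6$ and $e^4>48$, we obtain
\[
\frac{1+J}2\ge\frac{p\varepsilon\beta_0}8\ge p\delta\,\frac{ue^u}8
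\ge p\delta\,(u/e)^4 .
\]
Hence $1+\Psi\ge(u/e)^{4p}$ by \eqref{AMGM}. Finally, $\Psi\ge2^{r-1}/r\ge r^2/16$
and $\log(1+\Psi)\le\sqrt\Psi$. Therefore
\[
(u/e)^{r-1}=(u/e)^{rp}\le(1+\Psi)^{r/4}\le e^{r\sqrt\Psi/4}\le e^\Psi ,
\]
which proves \eqref{GOAL}.

\end{document}
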